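\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\gil}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\slmf}{\mathfrak{sl}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hh}{\hat{\mathsf{h}}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Filtered bases for the deformed colored $\slmf(N)$-homology]{Filtered bases for generic deformations of the colored $\mathfrak{sl}(N)$-homology}
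\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu's basis for a generic deformation of the colored $\slmf(N)$-homology determines the homological grading but not the quantum filtration. We refine it to a filtered basis, with explicit degrees, for all torus links and for all cables of a positive braid knot whose framing is at least four times its genus. For arbitrary links, we prove that the quantum degrees of Wu's basis vectors satisfy an adjunction inequality in connected sums of $\CPb$. This extends the genus bound for the colored $\slmf(N)$-Rasmussen invariants to these manifolds, in every homology class. The results hold for every $N$, every coloring and every generic potential. For $N=2$, the case of torus links and the adjunction inequality are due to Ren.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

\subsection{Background}
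Fix an integer $N\geq 2$ and a monic polynomial $P\in\C[X]$ of degree $N+1$ that is generic, meaning that the set $\Sigma$ of roots of $P'$ has $N$ elements. Let $L$ be an oriented link whose components are colored by integers between $0$ and $N$. The deformed colored $\slmf(N)$-homology $H_P(L)$ of \cite{Wu-equi} has a homological grading and an increasing quantum filtration $\fil$. We write $\deg_q$ for the filtration degree. A \emph{state} of $L$ assigns an $m$-element subset of $\Sigma$ to each component of color $m$. Extending the work of Lee \cite{Lee} and Gornik \cite{Gornik}, Wu \cite[Theorem 1.2]{Wu} proved that
\begin{equation}\label{eq-Wu}
H_P(L)=\bigoplus_{\psi}\C\cdot v_\psi ,
\end{equation}
where $\psi$ runs through the states of $L$ and the homological degree $\h(\psi)$ of $v_\psi$ is given by linking numbers. Rose and Wedrich \cite{RW} extended this decomposition to non-generic $P$, and a functorial version for uncolored links is in \cite{MWW}.

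These decompositions do not describe the quantum filtration, which is the source of the topological applications. For an uncolored knot, the filtration is determined by a single integer when $P=X^{N+1}-(N+1)X$ \cite{Lobb}, but in general it depends on $P$ \cite{LL}. For $N=2$, Ren \cite{Ren} determined it for all torus links. He deduced an adjunction inequality for the Rasmussen invariant, which had been conjectured by Manolescu, Marengon, Sarkar and Willis \cite{MMSW} and proved by them for null-homologous surfaces. See \cite{RenWillis} for applications to $4$-manifolds. Ren's proof rests on a vanishing range for the Khovanov homology of torus links, and we are not aware of a version of his results for any $N\geq3$.

In this paper we prove a filtered refinement of \eqref{eq-Wu} for a class of links containing all torus links, and an adjunction inequality for all links.

\subsection{A filtered basis}
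For a framed knot $K$, let $K(m_1,\dots,m_n)$ be the link formed by $n$ parallel push-offs of $K$, oriented like $K$ and colored by $m_1,\dots,m_n$. Full twists always carry the framing along. Thus a positive full twist along $d$ coherently oriented strands of a knot raises its framing by $d^2$.

\begin{definition}\label{def-saturated}
Let $b\geq2$. A knot $K$ with framing $f$ is \emph{saturated of index $b$} if
\begin{enumerate}[(i)]
\item it is the closure of a positive braid with $b$ strands and $f$ crossings, and
\item it arises from the $0$-framed unknot by successive positive full twists along $d_1,\dots,d_l\geq 1$ coherently oriented strands, where $d_1+\dots+d_l=b-1$.
\end{enumerate}
\end{definition}

By Lemma \ref{lemma-saturated} below, the torus knot $T(p,p')$ with any framing $f\geq pp'$ is saturated, and so is a positive braid knot of genus $g\geq1$ with any framing $f\geq4g$. The torus link $T(np,np')$ is the $n$-cable of $T(p,p')$ with $f=pp'$, and then $b=p+p'$.

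\begin{definition}\label{def-statistics}
Choose any total order $<$ on $\Sigma$. For a state $\psi=(I_1,\dots,I_n)$ of $K(m_1,\dots,m_n)$ and $r\in\Sigma$, put $w^i_r=\#\{j\leq i\mid r\in I_j\}$. The vector $w=w^n\in\zed^\Sigma$ is the \emph{weight} of $\psi$. Define
\begin{gather*}
\kappa(w)=\sum_{r<r'}|w_r-w_{r'}|,\qquad
\ell(w)=\#\{(r,r')\mid r<r',\ w_r<w_{r'}\},\\
\nu(\psi)=\#\{(i,r,r')\mid r<r',\ r\in I_i,\ r'\notin I_i,\ w^i_r=w^i_{r'}\}.
\end{gather*}
\end{definition}

As in \cite{Wu}, $\overline{L}$ is the mirror image of $L$ with all orientations reversed. We identify its states with those of $L$ and write $\overline{v}_\psi$ for its basis vectors.

\begin{theorem}\label{thm-basis}
Let $K$ be saturated of index $b$ with framing $f$, and let $L=K(m_1,\dots,m_n)$. Let $n_m$ be the number of components of color $m$, and put
\[
\mu=\sum_i m_i(N-m_i),\qquad \omega=f\sum_m m(N-m)n_m^2 .
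\]
A state $\psi$ of weight $w$ has $\h(\psi)=f\,(\sum_r w_r^2-\sum_m m\,n_m^2)$. Define
\[
\mathsf{q}(\psi)=\omega-\h(\psi)-b\,\kappa(w)+2\ell(w)-2\nu(\psi).
\]
\begin{enumerate}
\item A unitriangular change of the basis $\{v_\psi\}$ gives a basis $\{u_\psi\}$ of $H_P(L)$ such that $u_\psi$ has homological degree $\h(\psi)$ and, for every $j$,
\[
\fil^jH_P(L)=\bigoplus_{\mathsf{q}(\psi)\leq j}\C\cdot u_\psi .
\]
\item The same holds for $\overline{L}$, with $-\h(\psi)$ and $-\mathsf{q}(\psi)$ in place of $\h(\psi)$ and $\mathsf{q}(\psi)$.
\item For every state $\psi$ of weight $w$,
\[
\deg_q\overline{v}_\psi=-\omega+\h(\psi)+\mu+(b-1)\kappa(w).
\]
\end{enumerate}
\end{theorem}

In particular, the filtered isomorphism type of $H_P(L)$ does not depend on $P$ for these links. Reversing a component has the same effect as changing its color from $m$ to $N-m$, up to an overall shift (Lemma \ref{lemma-reversal}). So the theorem covers every torus link with every coloring and every orientation.

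\begin{remark}
For $N=2$ and torus links, Parts (1) and (3) recover Theorems 1.2 and 1.1 of \cite{Ren} in characteristic $0$. As an example for general $N$, the associated graded space of $H_P$ of the uncolored link $T(3,3)$ has Poincar\'e polynomial
\[
q^{4N-4}[N]+t^{-4}q^{5N}(1+2q^2)[N][N-1]+t^{-6}q^{6N+3}[N][N-1][N-2],
\]
where $[j]=(q^j-q^{-j})/(q-q^{-1})$.
\end{remark}

We do not obtain a closed formula for all links. Some hypothesis is needed in Theorem \ref{thm-basis}: the formula with $b=1$ is false for cables of the $0$-framed unknot. We leave the following case open.

\begin{question}
Is there a similar formula for the link of every plane curve singularity?
\end{question}

\subsection{An adjunction inequality}
Let $Z_k=([0,1]\times S^3)\#k\CPb$. We identify $H_2(Z_k,\partial Z_k)\cong H_2(Z_k)$ with $\zed^k$ using the exceptional spheres, and write $\alpha^2=-\sum\alpha_i^2$ and $\|\alpha\|=\sum|\alpha_i|$. For a state $\psi$ of any colored link $L$, put
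\[
\sigma(L,\psi)=\deg_q v_\psi+\h(\psi).
\]

\begin{theorem}\label{thm-adjunction}
Let $S\subset Z_k$ be a smooth oriented cobordism from $L_0$ to $L_1$, each component of which meets $L_0$. Assign a subset of $\Sigma$ to each component of $S$. This gives colorings and states $\psi_0,\psi_1$ of $L_0,L_1$. Let $S_m$ be the union of the components whose subset has $m$ elements, and $S^r$ the union of those whose subset contains $r$. Then
\[
\sigma(L_1,\psi_1)\leq\sigma(L_0,\psi_0)-\sum_m m(N-m)\big(\chi(S_m)+[S_m]^2\big)-\sum_{r<r'}\big\|[S^r]-[S^{r'}]\big\| .
\]
\end{theorem}

Write $K^{(m)}$ for a knot $K$ colored by $m$. The colored $\slmf(N)$-Rasmussen invariant $s_P^{(m)}(K)$ of \cite{Wu} is the average of the highest and lowest degrees in which the filtration of $H_P(K^{(m)})$ jumps. For knots, the whole filtration can be compared.

\begin{theorem}\label{thm-genus}
Let $S\subset Z_k$ be a connected smooth oriented cobordism of genus $g$ from a knot $K_0$ to a knot $K_1$. Put $c=m(N-m)\big(2g-[S]^2-\|[S]\|\big)$. Then there is a linear isomorphism $H_P(K_0^{(m)})\to H_P(K_1^{(m)})$ of quantum degree at most $c$. In particular,
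\[
s_P^{(m)}(K_1)\leq s_P^{(m)}(K_0)+m(N-m)\big(2g-[S]^2-\|[S]\|\big).
\]
\end{theorem}

The case $k=0$ gives the slice genus bound \cite[Theorem 1.17]{Wu}, and the inequality for $N=2$ is Ren's. Equality holds for the annulus in $Z_1$ from the unknot to $T(d,d+1)$ given by one full twist on $d$ strands, by Theorem \ref{thm-basis} with $n=1$. The following generalizes a result of \cite{MMSW} for $N=2$.

\begin{corollary}\label{coro-Gluck}
Suppose that $K$ bounds null-homologous smooth disks in both $B^4\#k\CP$ and $B^4\#k\CPb$. This holds, for instance, if $K$ is slice in a punctured Gluck twist of $S^4$. Then $H_P(K^{(m)})$ is isomorphic, as a filtered space, to the homology of the $m$-colored unknot. In particular, $s_P^{(m)}(K)=0$ for all $N$, $P$ and $m$.
\end{corollary}

\begin{proof}
The second disk gives a null-homologous annulus in $Z_k$ from the unknot to $K$. The first, turned upside down, gives one from $K$ to the unknot. Theorem \ref{thm-genus} provides linear isomorphisms of quantum degree at most $0$ in both directions, so the spaces $\fil^j$ have equal dimensions. If $X$ is a Gluck twist of $S^4$, then $X\#\CP\cong\CP$ and $X\#\CPb\cong\CPb$; see \cite{MMSW}.
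\end{proof}

\subsection{Sources of the argument}
We construct classes of low degree in $H_P(L)$ and in $H_P(\overline{L})$, and use duality to see that their degrees cannot be lowered. The classes in $H_P(L)$ come from the computation of the $y$-ified homology of the full twist by Gorsky and Hogancamp \cite{GH}, applied to variants of the determinants studied by Garsia and Haiman \cite{Haiman}. The main step is to find their coefficients in Wu's basis. These classes play the role of the eigenmaps of Elias and Hogancamp \cite{EH}. The classes in $H_P(\overline{L})$ come from splitting and merging parallel strands, as in the current algebra action of Queffelec and Rose \cite{QR}. The inversion numbers below are modeled on the cell dimensions of Spaltenstein varieties \cite{BO}. The passage from torus links to an adjunction inequality follows \cite{MMSW,Ren}.

\subsection{Organization of the paper}
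Section \ref{sec-notations} fixes conventions and lists the results we use from \cite{Wu}. Section \ref{sec-parallel} contains three operations on parallel strands. In Section \ref{sec-twist} we construct classes in the homology of the full twist. Theorem \ref{thm-basis} is proved in Section \ref{sec-basis}, and Theorems \ref{thm-adjunction} and \ref{thm-genus} in Section \ref{sec-bounds}.

\section{Notations and Conventions}\label{sec-notations}

References to \cite{Wu} and \cite{GH} use the numbering of the arXiv versions. Degrees of polynomials are the usual ones, so a polynomial of degree $d$ has quantum degree $2d$. Components and edges of color $0$ may be erased.

\subsection{The $\delta$-filtration}
Let $D$ be a closed knotted MOY graph. A resolution $\Gamma$ of $D$ replaces each crossing $c$ by a square-shaped MOY graph. This square is determined by the color $j_c$ of one of its edges, where $j_c$ ranges from $0$ to the smaller color at $c$. The available squares do not depend on the sign of $c$. After taking the homology of the matrix factorizations, the unnormalized complex of $D$ is
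\begin{equation}\label{eq-complex}
\bigoplus_\Gamma H_P(\Gamma)\|\hh(\Gamma)\|\{q^{-\hh(\Gamma)}\},\qquad \hh(\Gamma)=\sum_c\mathrm{sign}(c)\,j_c .
\end{equation}
Here $\|\cdot\|$ and $\{\cdot\}$ are the homological and quantum shifts; see \cite[Section 2]{Wu-MFW}. Denote its homology by $\hH(D)$.

Let $\gil^j\hH(D)$ consist of the classes represented by a cycle in $\bigoplus_\Gamma\fil^jH_P(\Gamma)$, with no shifts applied. Let $\delta(z)$ be the least $j$ with $z\in\gil^j\hH(D)$. For a homogeneous class, $\delta$ is the sum of the quantum and homological degrees. A linear map $F$ has \emph{degree at most $j$} if $\delta(Fz)\leq\delta(z)+j$ for all $z$.

Now let $D$ be a link diagram. The normalized homology $H_P(D)$ is obtained by applying the shift $\|{\mp m}\|\{q^{\pm m(N+1-m)}\}$ for each crossing of sign $\pm$ between two branches of color $m$. Hence, for $z\in H_P(D)$ of homological degree $h$,
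\begin{equation}\label{eq-delta}
\delta(z)=\deg_qz+h-\omega(D),\qquad\omega(D)=\sum_m m(N-m)\,\mathrm{wr}(D_m),
\end{equation}
where $\mathrm{wr}(D_m)$ is the writhe of the subdiagram of color $m$. So $\hH(D)$ and $\delta$ are invariants of the blackboard framed link. Adding a positive kink to a component of color $m$ lowers $\delta$ by $m(N-m)$.

\subsection{States}
A state of a resolution assigns subsets of $\Sigma$ to the edges, of the sizes given by the colors. At each vertex, the incoming sets and the outgoing sets must be partitions of one and the same set. We use the following facts.
\begin{enumerate}[(S1)]
\item $H_P(\Gamma)$ has a basis $\{v_{\Gamma,\varphi}\}$ indexed by the states of $\Gamma$. A polynomial that is symmetric in the alphabet of each edge acts on $v_{\Gamma,\varphi}$ by its value at $\varphi$ \cite[Lemma 4.14, Theorem 4.17]{Wu}.
\item At each crossing, the sets that $\varphi$ puts on the two incoming arcs have the same union and intersection as those on the two outgoing arcs. Call $(\Gamma,\varphi)$ \emph{straight} if every branch keeps its set through every crossing. Straight pairs correspond bijectively to the states $\psi$ of $D$, with $j_c=|I\cap J|$ at a crossing whose branches carry $I$ and $J$. For a straight pair, $\C\cdot v_{\Gamma,\varphi}$ is a direct summand of the complex \eqref{eq-complex}, and $v_\psi=[v_{\Gamma,\varphi}]$. The other basis vectors span an acyclic summand \cite[Lemmas 6.3, 6.5, 6.7, Theorem 6.9]{Wu}.
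\end{enumerate}
The \emph{support} of a class $\sum c_\psi v_\psi$ is the set of $\psi$ with $c_\psi\neq0$.

\subsection{Homomorphisms}
The maps below are homogeneous for the homological grading. In (M2)--(M4), each $v_\psi$ is sent to a combination, with nonzero coefficients, of exactly those $v_{\psi'}$ for which $\psi'$ agrees with $\psi$ on the unchanged arcs. In particular $v_\psi$ is sent to $0$ if there is no such $\psi'$. See \cite[Lemmas 5.6, 5.9, 5.10, 5.12, Theorem 6.9, Remark 6.10]{Wu} and, for the degrees, \cite[Section 4, Theorem 7.1]{Wu-equi}.
\begin{enumerate}[(M1)]
\item Multiplication by a polynomial of degree $d$ as in (S1) has degree at most $2d$.
\item Framed isotopies and fork slides induce isomorphisms preserving $\delta$.
\item In color $m$, circle creation and annihilation have degree at most $-m(N-m)$, and a saddle move has degree at most $m(N-m)$.
\item Splitting an edge of color $a+a'$ into a digon with colors $a,a'$ has degree at most $-aa'$, and so does merging the digon. The map $\chi^0$ fuses two adjacent parallel arcs of colors $a,a'$ along a short edge of color $a+a'$, and $\chi^1$ goes back. Both have degree at most $aa'$.
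\item There is a pairing $\nabla:\hH(L)\otimes\hH(\overline{L})\to\C$ such that $\nabla(v_\psi\otimes\overline{v}_\varphi)\neq0$ if and only if $\psi=\varphi$. It vanishes on $\gil^i\otimes\gil^j$ when $i+j<0$. This is \cite[Proposition 1.7]{Wu} and its proof, together with \eqref{eq-delta}.
\end{enumerate}

\subsection{Interpolation polynomials}
Let $A\subset\C$ be a finite set with a total order $\prec$. For $I\subset A$ and $r\in A$, put
\[
\inv(I,A)=\#\{(r',r'')\in(A\setminus I)\times I\mid r'\prec r''\},\qquad
E^A_r(x)=\prod_{r'\in A,\ r'\prec r}(x-r').
\]
If $|I|=m$, then $\inv(I,A)+\binom{m+1}{2}$ is the sum of the positions in $A$ of the elements of $I$.

\begin{lemma}\label{lemma-interpolation}
Let $I$ and $I'$ be distinct $m$-element subsets of $A$.
\begin{enumerate}
\item The determinant $\Delta_{I,A}=\det(E^A_r(x_j))_{r\in I,\,1\leq j\leq m}$ has degree at most $\binom m2+\inv(I,A)$. It is nonzero at $I$, and it vanishes at $I'$ unless $\inv(I',A)>\inv(I,A)$.
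\item There is a symmetric polynomial $G_{I,A}$ of degree at most $\inv(I,A)$ with the same vanishing properties.
\item There is a symmetric polynomial $G^\vee_{I,A}$ of degree at most $m(|A|-m)-\inv(I,A)$ that is nonzero at $I$ and vanishes at $I'$ unless $\inv(I',A)<\inv(I,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $E^A_r$ is one less than the position of $r$, which gives the degree bound in (1). A nonzero term of the determinant at a subset $J\subset A$ is a bijection $I\to J$ that moves no element to an earlier one. For $J=I$, the identity is the only such bijection, and its term is nonzero. For $J=I'$, such a bijection strictly increases the sum of the positions. This proves (1). Dividing by the Vandermonde determinant gives (2), and (3) is (2) for the opposite order.
\end{proof}

\subsection{Weights}
For $w\in\zed_{\geq0}^\Sigma$, put $\Sigma_j(w)=\{r\mid w_r\geq j\}$ and $a_j=|\Sigma_j(w)|$. Note that $\Sigma_0(w)=\Sigma$. The sequence $(a_1,a_2,\dots)$ is the \emph{shape} of $w$. With subsets of $\Sigma$ ordered by $<$, we have
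\begin{equation}\label{eq-kappa}
\kappa(w)=\sum_{j\geq1}a_j(N-a_j),\qquad \ell(w)=\sum_{j\geq1}\inv(\Sigma_j(w),\Sigma_{j-1}(w)).
\end{equation}
The \emph{code} of $w$ is the sequence of summands in the formula for $\ell(w)$. Write $w\lhd w'$ if $w$ and $w'$ have the same shape and the code of $w$ is lexicographically smaller than that of $w'$. Write $w\unlhd w'$ if $w\lhd w'$ or $w=w'$.

For an integer $d\geq1$, the code of $dw$ is that of $w$ with $d-1$ zeros inserted after each entry. So $\ell(dw)=\ell(w)$, and $dw\lhd dw'$ if and only if $w\lhd w'$. Also $\kappa(dw)=d\kappa(w)$. Finally, $\kappa(w)$ does not depend on the order $<$, and for any given $w$ there is an order for which $\ell(w)=0$.

\section{Operations on Parallel Strands}\label{sec-parallel}

\subsection{Zipping and unzipping}

\begin{lemma}\label{lemma-zip}
Let $L'$ be obtained from a framed link $L$ by replacing a component of color $a+a'$ with two parallel copies of colors $a$ and $a'$. There are maps of degree at most $0$ as follows.
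\begin{enumerate}
\item The \emph{zip} $\hH(L')\to\hH(L)$ kills the basis vector of a state with sets $I,J$ on the two copies if $I\cap J\neq\emptyset$. Otherwise it sends this vector to a nonzero multiple of the basis vector with set $I\cup J$.
\item The \emph{unzip} $\hH(L)\to\hH(L')$ sends the basis vector with set $H$ on the component to a combination, with nonzero coefficients, of the basis vectors for all partitions $H=I\sqcup J$ with $|I|=a$.
\end{enumerate}
Both maps leave the sets on the other components unchanged.
\end{lemma}

\begin{proof}
Draw the two copies as blackboard parallels and apply $\chi^0$ at one place. Slide one of the two new vertices once around the component, lengthening the edge of color $a+a'$, until only a small digon remains. Then merge the digon. By (M2) and (M4), the composite has degree at most $aa'+0-aa'$ and acts as stated. For the unzip, split an edge, slide the vertex back, and apply $\chi^1$.
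\end{proof}

\subsection{Reversing a component}
A statement of the following kind, for arbitrary $P$, is announced in \cite[Remark 1.11]{Wu}. We give a proof of the version we need.

\begin{lemma}\label{lemma-reversal}
Let $L'$ be obtained from a framed link $L$ by reversing a component $C$ and changing its color from $m$ to $N-m$. For a state $\psi$ of $L$, let $\psi'$ be obtained by replacing the set on $C$ with its complement. There is a homogeneous isomorphism $\hH(L)\to\hH(L')$ that preserves $\delta$ and sends each $v_\psi$ to a nonzero multiple of $v_{\psi'}$.
\end{lemma}

\begin{proof}
Create a small circle of color $N-m$, push a finger of it once along $C$, and perform a saddle move. We obtain two new parallels of $C$ of color $N-m$, with opposite orientations. The resulting map has degree at most $0$. It sends $v_\psi$ to a combination, with nonzero coefficients, of the states that put the same set on both new components. Now zip $C$ with the parallel that is oriented like $C$. Only the term in which the new set is the complement of $\psi(C)$ survives. The link has become $L'$ together with a component of color $N$.

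At a crossing with a branch of color $N$, only one resolution has all colors at most $N$, and it is the same for both signs; compare \cite[Lemma 7.3]{Wu}. So changing such a crossing only shifts the homological grading of \eqref{eq-complex}, and it preserves $\delta$ and the basis. We can therefore unlink and unknot the component of color $N$ and annihilate it, all in degree at most $0$.

This gives a bijection of degree at most $0$ with the stated effect on the basis. By symmetry there is also such a bijection in the other direction. Hence the spaces $\gil^j$ have equal dimensions, and $\delta$ is preserved.
\end{proof}

\subsection{Inserting a full twist}
Let $U$ be the unknot with framing $+1$. Then $U(c_1,\dots,c_k)$ is the closure of the framed positive full twist on $k$ strands.

\begin{lemma}\label{lemma-twist}
Let $L'$ be obtained from a framed link $L$ by a positive full twist along coherently oriented strands of colors $c_1,\dots,c_k$. Each $z\in\hH(U(c_1,\dots,c_k))$ gives a map $\hH(L)\to\hH(L')$ of degree at most $\delta(z)+\sum c_i(N-c_i)$ that sends every $v_\psi$ to a multiple of $v_\psi$. The multiple is nonzero if and only if the sets of $\psi$ on the $k$ strands form a state in the support of $z$.
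\end{lemma}

\begin{proof}
Place $U(c_1,\dots,c_k)$ beside the strands. Then $k$ nested saddle moves turn the split union into $L'$. Compose $v\mapsto v\otimes z$ with these saddle maps and use (M3).
\end{proof}

\section{Classes in the Homology of the Full Twist}\label{sec-twist}

\subsection{Soergel bimodules}
Let $R=\C[x_1,\dots,x_M]$. Write $x_i$ and $x_i'$ for the left and right actions on an $R$-bimodule. Let $B_i=R\otimes_{R^{s_i}}R$, with $1\otimes1$ in quantum degree $-1$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The Rouquier complex of the $i$th positive braid generator is the multiplication map $B_i\to R\{q^{-1}\}$, in homological degrees $0$ and $1$. Let $(Q,d)$ be the tensor product of these complexes along a positive word for the full twist. Let $D$ be the uncolored closure of this word, drawn without kinks.

Let $C_{\mathrm{arc}}$ be the matrix factorization of the $M$ closing arcs. It is a Koszul factorization over $R\otimes R$ whose right column consists of the elements $\pm(x_i-x_i')$ and whose potential is $\pm\sum_i(P(x_i)-P(x_i'))$. If $B$ is a graded bimodule on which this potential acts by zero, define
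\[
\Phi(B)=H(B\otimes_{R\otimes R}C_{\mathrm{arc}}).
\]
This is a linear functor, and a bimodule map of degree $j$ induces a map of quantum degree at most $j$. The elements $x_i-x_i'$ act null-homotopically on $C_{\mathrm{arc}}$, so they act by zero on $\Phi(B)$. Also $\Phi(R)=R/(P'(x_1),\dots,P'(x_M))$, with $1$ in quantum degree $-M(N-1)$.

The next lemma is the standard comparison between bimodules and matrix factorizations \cite{Kh,Ras}. We recall the argument in order to keep track of the filtration.

\begin{lemma}\label{lemma-Phi}
$\Phi(Q)$ is isomorphic to the complex \eqref{eq-complex} of $D$, as a filtered complex of $R$-modules.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a resolution of the open braid and $B_\Gamma$ the corresponding tensor product of the $B_i$. The right column of the Koszul factorization $C_P(\Gamma)$ is a regular sequence, and the quotient by it is $B_\Gamma$. Let $\pi:C_P(\Gamma)\to B_\Gamma$ be the quotient map in Koszul degree $0$, extended by zero. Then $\pi$ commutes with the differentials, where $B_\Gamma$ has the zero differential. By the explicit formulas for the $\chi$-morphisms in \cite{KR,Ras}, $\pi$ intertwines the maps between resolutions with the multiplication maps.

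It remains to show that the cone of $\pi\otimes1:C_P(\Gamma)\otimes C_{\mathrm{arc}}\to B_\Gamma\otimes C_{\mathrm{arc}}$ has a filtered contraction. Its differential is $\partial=\partial_++\partial_-$. Here $\partial_+$ comes from $\pi$ and the right columns, is homogeneous, and lowers the Koszul degree by one, while $\partial_-$ raises the Koszul degree by one. The cone is $\partial_+$-acyclic, because $\pi$ is a resolution and $C_{\mathrm{arc}}$ is free of finite rank. Choose a homogeneous $\C$-linear contraction $\eta$ for $\partial_+$. Then $\partial\eta+\eta\partial=1+(\partial_-\eta+\eta\partial_-)$. The bracket preserves the filtration and raises the bounded Koszul degree by two. So $\partial\eta+\eta\partial$ is a chain map with a filtered inverse, which yields the contraction.
\end{proof}

Let $y_1,\dots,y_M$ be variables of homological degree $2$ and quantum degree $-2$. A polynomial in $\C[x,y]$ is \emph{alternating} if it changes sign under every simultaneous transposition of the $x_i$ and the $y_i$. We use the Hochschild degree zero part of \cite[Theorem 1.5]{GH}. The isomorphism there is the link splitting map of \cite[Theorem 1.14, Corollary 1.19]{GH}.

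\begin{theorem}[Gorsky--Hogancamp]\label{thm-GH}
There are $\C[y]$-linear bimodule maps $d_y:Q[y]\to Q[y]$ and $\Psi:Q[y]\to R[y]$, of (homological, quantum) degrees $(1,0)$ and $(0,0)$, such that
\[
d_y\equiv d \pmod{(y)},\qquad d_y^2=\sum_i(x_i-x_i')y_i,\qquad\Psi d_y=0 .
\]
The map $\Psi$ identifies the homology of $(\Hom_{R\otimes R}(R,Q)[y],d_y)$ with the ideal of $R[y]=\C[x,y]$ generated by the alternating polynomials.
\end{theorem}

\subsection{Coefficients in Wu's basis}
A state of $D$ is a point $\varphi\in\Sigma^M$. Its weight $w'$ records how often each root occurs. Any two strands of the full twist cross twice, so $v_\varphi$ has homological degree $\hh(\varphi)=2\sum_r\binom{w'_r}{2}$ in $\hH(D)$.

Let $w\in\zed_{\geq0}^\Sigma$ satisfy $\sum w_r=M$, and abbreviate $\Sigma_j=\Sigma_j(w)$. Define
\[
A_w=\det\Big(E_r^{\Sigma_{j-1}}(x_i)\,y_i^{\,j-1}\Big),
\]
where the rows are indexed by the $M$ pairs $(j,r)$ with $j\geq1$ and $r\in\Sigma_j$, and the columns by $i$. This polynomial is alternating. It is homogeneous in $y$ of degree $\beta(w)=\sum_r\binom{w_r}{2}$. By Lemma \ref{lemma-interpolation} and \eqref{eq-kappa}, its degree in $x$ is at most
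\begin{equation}\label{eq-alpha}
\alpha(w)=\sum_{j\geq1}\binom{a_j}{2}+\ell(w)=\tfrac12\big(M(N-1)-\kappa(w)\big)+\ell(w).
\end{equation}

\begin{lemma}\label{lemma-determinant}
Let $\varphi\in\Sigma^M$ have weight $w'$, and assume $\beta(w')=\beta(w)$. If $A_w(\varphi,y)\neq0$ in $\C[y]$, then $w\unlhd w'$. If $w'=w$, then $A_w(\varphi,y)\neq0$.
\end{lemma}

\begin{proof}
The Laplace expansion along the blocks of rows gives
\[
A_w(\varphi,y)=\sum\pm\prod_{j\geq1}\Big(\Delta_{\Sigma_j,\Sigma_{j-1}}\big((\varphi_i)_{i\in T_j}\big)\prod_{i\in T_j}y_i^{\,j-1}\Big).
\]
The sum is over the partitions $\{1,\dots,M\}=T_1\sqcup T_2\sqcup\cdots$ with $|T_j|=a_j$. Different partitions give different monomials in $y$, so there is no cancellation.

In a nonzero term, $\varphi$ is injective on each $T_j$. The $w'_r$ indices $i$ with $\varphi_i=r$ then lie in different blocks, and contribute at least $\binom{w'_r}{2}$ to the degree in $y$. Since $\beta(w')=\beta(w)$, equality holds for every $r$. So these indices lie in $T_1,\dots,T_{w'_r}$, that is, $\varphi(T_j)=\Sigma_j(w')$ for all $j$. Thus $w'$ has the shape of $w$. If $w'\neq w$, apply Lemma \ref{lemma-interpolation}(1) at the first $j$ with $\Sigma_j(w')\neq\Sigma_j$. This gives $w\lhd w'$. If $w'=w$, there is a partition with $\varphi(T_j)=\Sigma_j$ for all $j$, and its term is nonzero by the same lemma.
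\end{proof}

\begin{proposition}\label{prop-alternant}
Let $A\in\C[x,y]$ be alternating, homogeneous of degree $\beta$ in $y$, and of degree at most $\alpha$ in $x$. There is a class $z\in\hH(D)$ with $\delta(z)\leq2\alpha-M(N-1)$ whose support is
\[
\{\varphi\in\Sigma^M\mid\hh(\varphi)=2\beta\text{ and }A(\varphi,y)\neq0\}.
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm-GH} to the homogeneous components of $A$. We get a $d_y$-cycle $\xi\in\Hom_{R\otimes R}(R,Q)[y]$ of homological degree $2\beta$ and quantum degree at most $2\alpha-2\beta$, with $\Psi\xi=A$. Since $\Phi$ kills $x_i-x_i'$, the map $\Phi(d_y)$ is a differential on $\Phi(Q)[y]$, and $\zeta(y)=\Phi(\xi)(1)$ is a cycle for it. Therefore $\zeta(0)$ is a cycle in $\Phi(Q)$. Let $z\in\hH(D)$ be its class under Lemma \ref{lemma-Phi}. It has homological degree $2\beta$, and $\delta(z)\leq2\alpha-M(N-1)$.

By (S1), $\Phi(Q)$ is the direct sum of the eigenspaces $\Phi(Q)_\varphi$ of $R$, for $\varphi\in\Sigma^M$. The $R$-linear maps $\Phi(d_y)$ and $\Phi(\Psi)$ respect this decomposition. The homology of $\Phi(Q)_\varphi$ is $\C\cdot v_\varphi$.

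Fix $\varphi$ with $\hh(\varphi)=2\beta$, and filter $\Phi(Q)_\varphi[y]$ by the powers of the ideal $(y)$. This filtration is finite in each homological degree, and its $j$th quotient has homology only in degree $2\beta+2j$. So the subcomplex $(y)\Phi(Q)_\varphi[y]$ has no homology in degrees $2\beta$ and $2\beta+1$. Setting $y=0$ therefore gives an isomorphism
\[
H^{2\beta}(\Phi(Q)_\varphi[y])\cong\C\cdot v_\varphi .
\]
Let $\tilde v_\varphi$ correspond to $v_\varphi$, and let $\Theta_\varphi\in\Phi(R)_\varphi[y]=\C[y]$ be its image under $\Phi(\Psi)$. If $c_\varphi$ is the coefficient of $v_\varphi$ in $z$, then the $\varphi$-component of $\zeta(y)$ represents $c_\varphi\tilde v_\varphi$. Applying $\Phi(\Psi)$ gives
\[
A(\varphi,y)=c_\varphi\Theta_\varphi .
\]
The polynomial $\Theta_\varphi$ does not depend on $A$. Taking $A=A_{w'}$, where $w'$ is the weight of $\varphi$, Lemma \ref{lemma-determinant} shows that $\Theta_\varphi\neq0$. So, for every $A$, we have $c_\varphi\neq0$ if and only if $A(\varphi,y)\neq0$.
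\end{proof}

\subsection{Arbitrary colors}

\begin{proposition}\label{prop-twist-class}
Let $w$ be the weight of a state of $U(m_1,\dots,m_n)$, and let $\mu=\sum m_i(N-m_i)$. There is a class $z\in\hH(U(m_1,\dots,m_n))$ with
\[
\delta(z)\leq-\mu-\kappa(w)+2\ell(w)
\]
whose support contains all states of weight $w$ and contains only states whose weight $w'$ satisfies $w\unlhd w'$.
\end{proposition}

\begin{proof}
Let $M=\sum m_i$. Adding a positive kink to each component of $D$ gives the $M$-component link $U(1,\dots,1)$ and lowers $\delta$ by $M(N-1)$. Apply Proposition \ref{prop-alternant} to $A_w$, and use \eqref{eq-alpha} and Lemma \ref{lemma-determinant}. We get a class $z'\in\hH(U(1,\dots,1))$ with the required support and
\[
\delta(z')\leq-M(N-1)-\kappa(w)+2\ell(w).
\]

Fix a state $\psi=(I_1,\dots,I_n)$ of weight $w$. Divide the $M$ components into $n$ consecutive groups, and label those of the $i$th group by the pairs $(i,r)$ with $r\in I_i$. The polynomial $g=\prod_i\prod_{r\in I_i}E_r^{I_i}(x_{i,r})$ has degree $\sum\binom{m_i}{2}$. Consider the states that distribute the set $I_i$ over the $i$th group, for every $i$. Among them, $g$ is nonzero only at the state $x_{i,r}=r$.

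Zip each group into one component. By Lemma \ref{lemma-zip}, the image $z_\psi$ of $gz'$ has $\psi$ in its support, since exactly one term contributes to this coefficient. Zipping preserves weights, so only weights $w'$ with $w\unlhd w'$ occur. Moreover,
\[
\delta(z_\psi)\leq\delta(z')+\sum m_i(m_i-1)\leq-\mu-\kappa(w)+2\ell(w).
\]
Let $z$ be a generic linear combination of the classes $z_\psi$.
\end{proof}

Choosing an order on $\Sigma$ with $\ell(w)=0$, we obtain the following.

\begin{corollary}\label{coro-twist-class}
There is a class $z\in\hH(U(m_1,\dots,m_n))$ with $\delta(z)\leq-\mu-\kappa(w)$ whose support contains all states of weight $w$.
\end{corollary}

\section{A Filtered Basis for Cables}\label{sec-basis}

\subsection{Saturated knots}

\begin{lemma}\label{lemma-saturated}
The following framed knots are saturated.
\begin{enumerate}
\item $T(p,p')$, for coprime $p,p'\geq1$, with framing $f\geq pp'$. The index is $f-pp'+p+p'$.
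\item A positive braid knot of genus $g\geq1$ with framing $f\geq4g$. The index is $f-2g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Raising the framing of a saturated knot by one gives a saturated knot whose index is larger by one: stabilize the braid in (i), and add a twist along one strand in (ii). So we may assume $f=pp'$ or $f=4g$.

(1) Stabilizing the standard $p$-strand braid $p'$ times gives $p+p'$ strands and $pp'$ crossings. The framing $pp'$ is the one induced by the torus. Twists about the cores of the two complementary solid tori change $(p,p')$ to $(p,p+p')$ and to $(p+p',p')$, and involve $p$ and $p'$ strands respectively. By the Euclidean algorithm, such twists lead from $(1,0)$ to $(p,p')$. Each twist along $d$ strands raises $p+p'$ by $d$, so $\sum d_i=p+p'-1$.

(2) Take a positive braid for the knot with the least number $b_0$ of strands. If it has $c$ crossings, then $2g=c-b_0+1$. Every generator occurs at least twice, since otherwise a strand could be removed. So $c\geq2(b_0-1)$, that is, $c\leq4g$. Stabilizing gives (i) with $b=2g+1$. A positive braid knot is turned into the unknot by $g$ changes of a positive crossing to a negative one \cite{BW,Rudolph}. The reverse of such a change is a positive full twist along two coherently oriented strands. These $g$ twists produce the framing $4g$, and $\sum d_i=2g=b-1$.
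\end{proof}

For the rest of this section, $K$, $L$, $b$ and $\mu$ are as in Theorem \ref{thm-basis}. The diagram of $L$ is the blackboard cable of the closed braid in Definition \ref{def-saturated}. Its subdiagram of color $m$ has writhe $fn_m^2$, so $\omega(L)=\omega$. By (S2), $v_\psi$ has homological degree $f\sum_{i,j}|I_i\cap I_j|=f\sum_rw_r^2$ in $\hH(L)$. This gives the stated value of $\h(\psi)$, which depends only on the shape of $w$. By \eqref{eq-delta}, the quantum degree $\mathsf{q}(\psi)$ corresponds to the $\delta$-degree
\[
e(\psi)=-b\,\kappa(w)+2\ell(w)-2\nu(\psi).
\]
Note that the components of a cable can be permuted arbitrarily by framed isotopies. We do so without comment.

\subsection{An order on states}
Let $\psi=(I_1,\dots,I_n)$. For each $i$, define a total order $\prec_i$ on $\Sigma$: put $r\prec_ir'$ if $w^i_r>w^i_{r'}$, or if $w^i_r=w^i_{r'}$ and $r<r'$. This order depends only on $w$ and $I_{i+1},\dots,I_n$. Put $\inv_i(\psi)=\inv(I_i,(\Sigma,\prec_i))$.

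For states $\varphi,\psi$ of weights $w',w$, write $\varphi\lhd\psi$ if either $w'\lhd w$, or $w'=w$ and $(\inv_n,\dots,\inv_1)$ is lexicographically smaller for $\varphi$ than for $\psi$. This is a strict partial order, and comparable states have weights of the same shape.

\begin{lemma}\label{lemma-count}
$e(\psi)=-\mu-(b-1)\kappa(w)+2\ell(w)+2\sum_i\inv_i(\psi)$.
\end{lemma}

\begin{proof}
For $r<r'$, consider the walk $\epsilon_i=w^i_r-w^i_{r'}$, which starts at $\epsilon_0=0$. A step up at time $i$ contributes to $\inv_i$ if $\epsilon_i<0$, and to $\nu$ if $\epsilon_i=0$. A step down contributes to $\inv_i$ if $\epsilon_i\geq0$. Together these are exactly the steps that decrease $|\epsilon|$. Twice their number is the number of nonzero steps minus $|\epsilon_n|$. Over all pairs $r<r'$ there are $\mu$ nonzero steps. Hence $2\sum_i\inv_i(\psi)+2\nu(\psi)=\mu-\kappa(w)$.
\end{proof}

\subsection{Classes in the homology of $L$}

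\begin{lemma}\label{lemma-zw}
For each weight $w$ of a state of $L$, there is a class $z_w\in\hH(L)$ with
\[
\delta(z_w)\leq-\mu-(b-1)\kappa(w)+2\ell(w)
\]
whose support contains all states of weight $w$ and contains only states whose weight $w'$ satisfies $w\unlhd w'$.
\end{lemma}

\begin{proof}
Start with the cable of the $0$-framed unknot, which is an unlink. Circle creations give a class with $\delta\leq-\mu$ whose support consists of all states. The $i$th twist in Definition \ref{def-saturated}(ii) induces a full twist along $d_in$ strands of the cable. A state of weight $w'$ restricts on these strands to a state of weight $d_iw'$.

For $i<l$, apply Lemma \ref{lemma-twist} with the class given by Corollary \ref{coro-twist-class} for the weight $d_iw$. This map has degree at most $-d_i\kappa(w)$ and keeps all states of weight $w$ in the support. For $i=l$, use Proposition \ref{prop-twist-class} instead. This map has degree at most $-d_l\kappa(w)+2\ell(w)$. It keeps the states of weight $w$ and kills those of weight $w'$ unless $w\unlhd w'$. Finally, $\sum d_i=b-1$.
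\end{proof}

\begin{proposition}\label{prop-upper}
For every state $\psi$ there is a class $u_\psi\in\hH(L)$ with $\delta(u_\psi)\leq e(\psi)$ and $u_\psi\in v_\psi+\sum_{\psi\lhd\varphi}\C\cdot v_\varphi$.
\end{proposition}

\begin{proof}
Multiply $z_w$ by the polynomial $G_{I_i,(\Sigma,\prec_i)}$ in the alphabet of the $i$th component, for each $i$. The degree bound follows from Lemma \ref{lemma-count}, and $\psi$ stays in the support. Let $\varphi=(I_1',\dots,I_n')$ be another state in the support. If its weight is not $w$, then $\psi\lhd\varphi$ by Lemma \ref{lemma-zw}. Otherwise, let $i$ be the largest index with $I_i'\neq I_i$. The two states define the same orders $\prec_j$ for $j\geq i$, and Lemma \ref{lemma-interpolation}(2) gives $\inv_i(\varphi)>\inv_i(\psi)$. So again $\psi\lhd\varphi$. Rescaling gives $u_\psi$.
\end{proof}

\subsection{Classes in the homology of $\overline{L}$}
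We first treat cables whose colors are given by the shape of the weight.

\begin{lemma}\label{lemma-nested}
Let $w$ have shape $(a_1,\dots,a_k)$. There is a class $z\in\hH(\overline{K}(a_1,\dots,a_k))$ with $\delta(z)\leq b\,\kappa(w)-2\ell(w)$ whose support contains $\theta=(\Sigma_1(w),\dots,\Sigma_k(w))$. Every other state in the support has weight $w'\lhd w$.
\end{lemma}

\begin{proof}
The reversed knot $-K$ is also saturated of index $b$. Let $D$ be the closed positive braid diagram of $(-K)(a_1,\dots,a_k)$, which has $bk$ strands. Switching all its crossings gives a diagram $D^*$ of $\overline{K}(a_1,\dots,a_k)$ with the same resolutions. Let $(\Gamma,\varphi)$ be the straight pair corresponding to $\theta$. It is the same for $D$ and $D^*$.

For these colors, $\mu=\kappa(w)$ by \eqref{eq-kappa}. Apply Lemma \ref{lemma-zw} to $D$, using for the moment an order on $\Sigma$ with $\ell(w)=0$. We get a class with $\delta\leq-b\kappa(w)$ that has $\theta$ in its support. Take the component in $H_P(\Gamma)$ of a representing cycle of least degree. By (S2), it is an element
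\[
\gamma\in\fil^{-b\kappa(w)}H_P(\Gamma)
\]
in which $v_{\Gamma,\varphi}$ has a nonzero coefficient. We now multiply $\gamma$ by a polynomial that turns it into a cycle for $D^*$.

For alphabets $\mathbb{X},\mathbb{Y}$ of sizes $a\geq a'$, put
\[
V(\mathbb{X},\mathbb{Y})=\prod_{y\in\mathbb{Y}}\ \sum_{i=0}^{N-a}h_i(\mathbb{X}-\Sigma)\,y^{N-a-i},
\]
where $\sum_ih_i(\mathbb{X}-\Sigma)t^i=\prod_{r\in\Sigma}(1-rt)/\prod_{x\in\mathbb{X}}(1-xt)$. This polynomial has degree at most $a'(N-a)$. Its value at subsets $I,J$ of $\Sigma$ is $\prod_{r\in J,\,r'\in\Sigma\setminus I}(r-r')$, which is nonzero exactly when $J\subset I$.

List the alphabets on the $bk$ closing arcs, starting with the $b$ arcs of the first component, then those of the second, and so on. Their sizes weakly decrease. Let $g_1$ be the product of the polynomials $V$ over consecutive pairs in this list. With $a_0=N$,
\[
\deg g_1\leq(b-1)\kappa(w)+\sum_{j=1}^ka_j(N-a_{j-1}).
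\]
Suppose that $g_1$ is nonzero at a state $\varphi'$ of $\Gamma$. Then the closing arcs of the $j$th component all carry one set $H_j$, and $H_1\supset\dots\supset H_k$. Follow the braid from these arcs. If the incoming sets at a crossing are $I\supset J$, then by (S2) the outgoing sets have union $I$ and intersection $J$. As their sizes are $|I|$ and $|J|$, each branch keeps its set. By induction along the braid, $(\Gamma,\varphi')$ is straight and corresponds to the state $(H_1,\dots,H_k)$.

Next, let $g_2=\prod_jG^\vee_{\Sigma_j(w),\Sigma_{j-1}(w)}$, with the $j$th factor placed on a closing arc of the $j$th component. Here we use the original order on $\Sigma$, and
\[
\deg g_2\leq\sum_{j=1}^k a_j(a_{j-1}-a_j)-\ell(w).
\]
The product $g_1g_2$ is nonzero at $\varphi$. If it is nonzero at another state $\varphi'$ of $\Gamma$, apply Lemma \ref{lemma-interpolation}(3) at the first $j$ with $H_j\neq\Sigma_j(w)$. This shows that the weight $w'$ of $(H_1,\dots,H_k)$ satisfies $w'\lhd w$.

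Thus $g_1g_2\gamma$ is a combination of basis vectors of straight pairs. By (S2) it is a cycle in the complex of $D^*$, and its class $z$ has the required support. Since $\deg g_1g_2\leq b\kappa(w)-\ell(w)$, we have
\[
\delta(z)\leq-b\kappa(w)+2\big(b\kappa(w)-\ell(w)\big)=b\kappa(w)-2\ell(w).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-lower}
For every state $\psi$ there is a class $\overline{u}_\psi\in\hH(\overline{L})$ with $\delta(\overline{u}_\psi)\leq-e(\psi)$ and $\overline{u}_\psi\in\overline{v}_\psi+\sum_{\varphi\lhd\psi}\C\cdot\overline{v}_\varphi$.
\end{proposition}

\begin{proof}
Let $\psi=(I_1,\dots,I_n)$ have weight $w$, and put $k=\max_rw_r$. For $0\leq i\leq n$, write $\Sigma^i_j=\Sigma_j(w^i)$. The tuple
\[
\psi_i=(\Sigma^i_1,\dots,\Sigma^i_k,I_{i+1},\dots,I_n)
\]
is a state of weight $w$ of the cable $L_i=\overline{K}(|\Sigma^i_1|,\dots,|\Sigma^i_k|,m_{i+1},\dots,m_n)$. Note that $L_0=\overline{L}$ and $\psi_0=\psi$.

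Consider a state of $L_i$ of weight $w'$ whose last sets are $I'_{i+1},\dots,I'_n$. Call it \emph{low} if either $w'\lhd w$, or $w'=w$ and there is an index $t>i$ such that
\[
I'_{t+1}=I_{t+1},\ \dots,\ I'_n=I_n\quad\text{and}\quad\inv(I'_t,(\Sigma,\prec_t))<\inv_t(\psi).
\]
The orders $\prec_t$ here are those of $\psi$. A low state $\varphi$ of $L_0$ satisfies $\varphi\lhd\psi$, and $\psi_i$ is never low. Let $\nu_i$ be the number of triples counted by $\nu(\psi)$ with first entry $i$. By descending induction, we construct classes $z_i\in\hH(L_i)$ with
\[
\delta(z_i)\leq b\kappa(w)-2\ell(w)+2(\nu_{i+1}+\dots+\nu_n)
\]
whose support consists of $\psi_i$ and some low states. A multiple of $z_0$ is then the required class. Lemma \ref{lemma-nested} provides $z_n$.

Assume that $z_i$ is given and $i\geq1$. Put $J_j=\{r\in I_i\mid w^i_r=j\}$. Then $I_i=J_1\sqcup\dots\sqcup J_k$ and $\Sigma^{i-1}_j=\Sigma^i_j\setminus J_j$. Order $\Sigma^i_j$ by $\prec_i$; it is an initial segment of $(\Sigma,\prec_i)$. Obtain $z_{i-1}$ from $z_i$ in three steps.
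\begin{enumerate}[(a)]
\item For each $j\leq k$, unzip the $j$th component into one of color $|\Sigma_j^{i-1}|$ and a new one of color $|J_j|$.
\item Multiply by $G^\vee_{J_j,\Sigma^i_j}$ on the $j$th new component, for each $j$.
\item Zip the $k$ new components into a single component of color $m_i$.
\end{enumerate}
The degree of $G^\vee_{J_j,\Sigma_j^i}$ is at most the number of pairs $r\in J_j$, $r'\in\Sigma^i_j\setminus J_j$ with $r\prec_ir'$. Such a pair has $w^i_r=w^i_{r'}=j$, $r<r'$ and $r'\notin I_i$. So these degrees add up to at most $\nu_i$, which gives the bound on $\delta(z_{i-1})$.

The three steps preserve the weight of a state and its last $n-i$ sets. Hence low states produce only low states. The state $\psi_i$ produces the states
\[
(\Sigma^i_1\setminus J_1',\dots,\Sigma^i_k\setminus J_k',\ J_1'\sqcup\dots\sqcup J_k',\ I_{i+1},\dots,I_n),
\]
where the sets $J_j'\subset\Sigma^i_j$ are pairwise disjoint, $|J_j'|=|J_j|$ and $G^\vee_{J_j,\Sigma^i_j}(J_j')\neq0$. The choice $J_j'=J_j$ for all $j$ is the only one giving $\psi_{i-1}$, so this state has a nonzero coefficient. For any other choice, use Lemma \ref{lemma-interpolation}(3). The sum of the $\prec_i$-positions of the elements of $J_j'$ is at most that for $J_j$, with strict inequality for some $j$. Therefore $\inv(J_1'\sqcup\dots\sqcup J_k',(\Sigma,\prec_i))<\inv_i(\psi)$, and the state is low. This completes the induction.
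\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{thm-basis}]
By triangularity, $\{u_\psi\}$ and $\{\overline{u}_\psi\}$ are bases. Their elements are homogeneous, because $\lhd$ only compares states whose weights have the same shape. Propositions \ref{prop-upper} and \ref{prop-lower} give
\[
\dim\gil^j\hH(L)\geq\#\{\psi\mid e(\psi)\leq j\},\qquad
\dim\gil^{-j-1}\hH(\overline{L})\geq\#\{\psi\mid e(\psi)>j\}.
\]
By (M5), these two subspaces are orthogonal under a non-degenerate pairing. So their dimensions add up to at most the number of states, and both inequalities are equalities. Thus $\gil^j\hH(L)$ is spanned by the $u_\psi$ with $e(\psi)\leq j$, and $\gil^j\hH(\overline{L})$ by the $\overline{u}_\psi$ with $-e(\psi)\leq j$. By \eqref{eq-delta}, these are Parts (1) and (2).

The vector $\overline{v}_\psi$ is a combination of classes $\overline{u}_\varphi$ whose weights have the shape of $w$. So Lemma \ref{lemma-count} gives $\delta(\overline{v}_\psi)\leq\mu+(b-1)\kappa(w)$. Conversely, choose an order on $\Sigma$ with $\ell(w)=0$. The class $z_w$ of Lemma \ref{lemma-zw} pairs non-trivially with $\overline{v}_\psi$. By (M5), $\delta(\overline{v}_\psi)\geq-\delta(z_w)\geq\mu+(b-1)\kappa(w)$. By \eqref{eq-delta}, this is Part (3).
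\end{proof}

\section{Bounds for Cobordisms in $Z_k$}\label{sec-bounds}

In this section we use the normalized homology $H_P$.

\subsection{Cobordisms in the cylinder}
Let $S'\subset[0,1]\times S^3$ be a cobordism with colored components, each of which meets the incoming end. A movie presentation of $S'$ defines a map $F_{S'}$ of homological degree $0$ and quantum degree at most $-\sum_mm(N-m)\chi(S'_m)$. It kills $v_\psi$ unless $\psi$ is constant on the incoming boundary of each component of $S'$. In that case it sends $v_\psi$ to a nonzero multiple of the basis vector of the induced state of the outgoing end. For a single color this is \cite[Lemma 8.3 and the proof of Corollary 8.4]{Wu}. That proof is an induction over the movie, using only Reidemeister invariance of the basis and (M3), and it applies unchanged to several colors.

\subsection{Hopf fibers}

\begin{lemma}\label{lemma-fibers}
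Let $T$ be the positive torus link $T(n,n)$ in which the $i$th component is reversed if $\epsilon_i=-1$ and kept if $\epsilon_i=1$. Give $T$ any coloring and any state $\theta=(I_1,\dots,I_n)$. Let $n_m$ be the number of components of color $m$, and put
\[
d_m=\sum_{i:\,|I_i|=m}\epsilon_i,\qquad w_r=\sum_{i:\,r\in I_i}\epsilon_i .
\]
There is a class $z\in H_P(T)$ of homological degree $\h(\theta)$, with $\theta$ in its support, such that
\[
\deg_qz+\h(\theta)\leq\sum_mm(N-m)(d_m^2-n_m)-\kappa(w).
\]
\end{lemma}

\begin{proof}
Give every component the framing $+1$. Then $\omega(T)=\sum_mm(N-m)d_m^2$. Apply Lemma \ref{lemma-reversal} to the components with $\epsilon_i=-1$. This turns $T$ into a cable of $U$ with $\mu=\sum_mm(N-m)n_m$. It turns $\theta$ into a state whose weight differs from $w$ by a constant vector, which does not affect $\kappa$. Take the class of Corollary \ref{coro-twist-class}, transport it back to $T$, and keep its homogeneous component of degree $\h(\theta)$. The bound follows from \eqref{eq-delta}.
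\end{proof}

\subsection{The adjunction inequality}

\begin{proof}[Proof of Theorem \ref{thm-adjunction}]
We use the construction of \cite{MMSW,Ren}. Make $S$ transverse to the exceptional spheres. Remove thin tubular neighborhoods of these spheres, and join the new boundary components to $\{0\}\times S^3$ by tubes missing $S$. What remains is a cylinder containing a cobordism $S'$ from the split union $L_0\sqcup T_1\sqcup\dots\sqcup T_k$ to $L_1$. Here $T_j$ is a union of positive Hopf fibers, one for each point where $S$ meets the $j$th sphere, oriented according to the sign of that point. The subsets assigned to the components of $S$ give a state $\theta_j$ of $T_j$.

Let $z_j$ be the class of Lemma \ref{lemma-fibers} for $(T_j,\theta_j)$, and let $n_{j,m}$, $d_{j,m}$ and $w_j$ be the associated data. The surface $S'$ is $S$ with one disk removed for each fiber. The numbers $d_{j,m}$ and $(w_j)_r$ are the intersection numbers of $S_m$ and $S^r$ with the $j$th sphere. Therefore
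\begin{gather*}
\chi(S'_m)=\chi(S_m)-\sum_jn_{j,m},\qquad\sum_jd_{j,m}^2=-[S_m]^2,\\
\sum_j\kappa(w_j)=\sum_{r<r'}\big\|[S^r]-[S^{r'}]\big\|.
\end{gather*}
Consider $F_{S'}(v_{\psi_0}\otimes z_1\otimes\dots\otimes z_k)$. Every component of $S'$ meets $L_0$, so only the term of each $z_j$ indexed by $\theta_j$ contributes. Hence this class is a nonzero multiple of $v_{\psi_1}$. Adding up quantum and homological degrees, we get
\begin{multline*}
\sigma(L_1,\psi_1)\leq\sigma(L_0,\psi_0)+\sum_j\Big(\sum_mm(N-m)(d_{j,m}^2-n_{j,m})-\kappa(w_j)\Big)\\
-\sum_mm(N-m)\chi(S'_m).
\end{multline*}
The terms $n_{j,m}$ cancel, and the theorem follows from the three identities above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-genus}]
Color $S$ by $m$ and construct $S'$ and $T_1,\dots,T_k$ as above. Let $n_j$ and $d_j$ be the number and the signed number of components of $T_j$. For an $m$-element subset $I\subset\Sigma$, the constant state $I$ of $T_j$ has homological degree $0$ and $\kappa(w)=m(N-m)|d_j|$. So Lemma \ref{lemma-fibers} gives a class of homological degree $0$ and quantum degree at most $m(N-m)(d_j^2-|d_j|-n_j)$ with this state in its support. The bound does not depend on $I$. Hence a generic linear combination $z_j$ of these classes satisfies the same bound and has all constant states in its support.

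Define $F:H_P(K_0^{(m)})\to H_P(K_1^{(m)})$ by $F(v)=F_{S'}(v\otimes z_1\otimes\dots\otimes z_k)$. Since $S'$ is connected, $F$ sends each $v_I$ to a nonzero multiple of $v_I$, and so it is an isomorphism. As $\chi(S')=-2g-\sum_jn_j$, its quantum degree is at most
\[
m(N-m)\Big(2g+\sum_j(d_j^2-|d_j|)\Big)=c .
\]
Thus $\dim\fil^{i+c}H_P(K_1^{(m)})\geq\dim\fil^iH_P(K_0^{(m)})$ for all $i$. The highest and the lowest jump of the filtration therefore each increase by at most $c$ from $K_0$ to $K_1$. Averaging gives the inequality for $s_P^{(m)}$.
\end{proof}

\end{document}
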